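\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{ques}{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\fr}{\mathfrak}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{A Criterion for Gap Rigidity\\ on Bounded Symmetric Domains,\\ With and Without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $\Omega=G/K$ be a bounded symmetric domain, where $G=\mathrm{Aut}_o(\Omega)$ and $K$ is the isotropy group of a point $o$. Let $D\ni o$ be a totally geodesic complex submanifold of dimension $p$. We consider connected $p$-dimensional complex manifolds $S$ holomorphically immersed in $\Omega/\Gamma$, with the induced metric. Here $\Gamma\subset G$ is discrete, torsion-free, and possibly trivial. Each tangent plane of $S$ determines a $K$-orbit in the Grassmannian $\Gr(p,T_o\Omega)$. We call $S$ \emph{$\epsilon$-tangent to $D$} if all these orbits lie within distance $\epsilon$ of the orbit of $T_oD$. If moreover the second fundamental form satisfies $|\sigma|\le\epsilon$, we call $S$ \emph{$\epsilon$-modelled on $D$}. Gap rigidity for $(\Omega,D)$, introduced by Eyssidieux and Mok \cite{EM1}, means that for some $\epsilon>0$ independent of $\Gamma$ every compact submanifold $\epsilon$-modelled on $D$ is totally geodesic. We speak of \emph{complete gap rigidity} if this holds for every complete $S$.

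The known positive results give rigidity in the Zariski topology: it suffices that the tangent planes of the compact manifold $S$ lie in a $K$-invariant Zariski-open neighbourhood of $T_oD$. Following work of Eyssidieux \cite{Ey1,Ey2} and Mok \cite{Mo}, Eyssidieux and Mok \cite[Theorem 3]{EM2} proved this for irreducible $\Omega$ whenever $T_oD$ lies outside a $K$-invariant hypersurface $\mathcal Z$ of the Grassmannian. They called these embeddings $(H_3)$. They form a proper subclass of Satake's $(H_2)$-embeddings, for which the central elements defining the complex structures of $D$ and $\Omega$ coincide. In the other direction, gap rigidity fails for $(\Delta^2,\Delta\times\{0\})$, where $\Delta$ is the disk \cite[Theorem 1]{EM2}, and Bronstein \cite{Br} showed that it fails for a disk in the ball $B^2$. Ding \cite{Di} has studied the dual problem on compact Hermitian symmetric spaces.

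We go beyond these results in two ways. First, we remove compactness from the theorem of Eyssidieux and Mok: a complete $S$ whose tangent planes keep a positive distance from $\mathcal Z$ is totally geodesic (Theorem 3). Second, we enlarge the class of rigid pairs. Theorem 4 gives a Lie-theoretic condition under which every complete $S$ that is $\epsilon$-tangent to $D$ is totally geodesic, and a weaker condition for $S$ of finite volume. Every $(H_2)$-embedding satisfies both. The conditions are also necessary, provided that no factor of $D$ is a ball of dimension $\ge2$. Under this proviso, and so for all $D$ of tube type, we determine exactly which pairs $(\Omega,D)$ are gap rigid and which are completely gap rigid (Theorem 1). For factors $B^k$ with $k\ge2$ our conditions are only sufficient; see (3.2).

The proof in \cite{EM2} integrates a Poincar\'e--Lelong equation over $S$. For Theorem 3 we keep their curvature identity, and replace integration by a maximum principle applied to all invariant functions on the complement of $\mathcal Z$. (Chan and Mok \cite{ChM} used a Poincar\'e--Lelong equation without compactness, for holomorphic isometries of the disk.) For Theorem 4 we equip $S$ with a Cartan connection of small curvature, in the spirit of Min-Oo and Ruh \cite{MR}, and linearize. Kostant's theorem enters as it does in the rigidity of Schubert varieties \cite{RT}. In finite volume the linear step is akin to the vanishing theorems of Matsushima--Murakami \cite{MM} and Raghunathan \cite{Ra}.

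\section{The pairs for which gap rigidity fails}

\subsection{Statement of the classification and first reductions}

In this section no irreducible factor of $D$ is a ball of dimension $\ge2$. Thus
$$D=\Delta^b\times D',\qquad b\ge0,$$
where $D'$ is a point or a product of irreducible domains of rank $\ge2$. Let $\Omega'\supset\Delta^b$ be the largest totally geodesic subdomain through $o$ such that $\Omega'\times D'$ is totally geodesic in $\Omega$. In Lie-theoretic terms, $T_o\Omega'=\{v\in T_o\Omega:[v,\overline{T_oD'}]=0\}$. Consider the condition
\begin{equation}\tag{$*$}
\Delta^b\subset\Omega'\ \text{ is an $(H_2)$-embedding.}
\end{equation}
For $b=0$ it means that $\Omega'$ is a point.

\begin{theo}
Let $\Omega$ be any bounded symmetric domain and $D=\Delta^b\times D'$ as above.
\begin{itemize}
\item[(a)] Complete gap rigidity holds for $(\Omega,D)$ if and only if $(*)$ holds.
\item[(b)] Gap rigidity holds for $(\Omega,D)$ if and only if $(*)$ holds or $b=0$.
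\end{itemize}
In the rigid cases it suffices that $S$ be $\epsilon$-tangent to $D$, and in (b) that it be complete of finite volume.
\end{theo}

We deduce the rigidity statements from Theorem 4 in (2.5). The other half is the following.

\begin{theo}
Suppose that $(*)$ fails, and let $\epsilon>0$. Then $\Omega$ contains a closed complex submanifold which is $\epsilon$-modelled on $D$ and not totally geodesic. If $b\ge1$, some quotient $\Omega/\Gamma$ contains a compact one.
\end{theo}

The factors of $\Delta^b$ correspond to mutually orthogonal tripotents of $T_o\Omega'$. Split them into minimal tripotents and complete these to a frame \cite{Lo}. This places $\Delta^b$ in a maximal polydisk $\Delta^r\subset\Omega'$ by
$$(z_1,\dots,z_b)\longmapsto(z_1,\dots,z_1,\ \dots,\ z_b,\dots,z_b,\ 0,\dots,0).$$
If no zero occurs and $\Omega'$ is of tube type, this embedding is $(H_2)$ \cite[p.~150]{Sa}. The irreducible domains not of tube type are $D^I_{m,n}$ ($m<n$), $D^{II}_{2m+1}$ and $D^V$. They contain $B^{n-m+1}\times\Delta^{m-1}$, $B^3\times\Delta^{m-1}$ and $B^5\times\Delta$ respectively, and all maximal polydisks are conjugate. Hence, if $(*)$ fails, there are totally geodesic embeddings
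\begin{equation}\label{red}
D\longrightarrow E\times\Delta^{r-1}\times D'\subset\Omega
\end{equation}
of one of two kinds:
\begin{itemize}
\item[(I)] $E=\Delta$, and the component $D\to E$ is zero;
\item[(II)] $E=B^2$, $b\ge1$, and after renumbering the component $D\to E$ is $(z_1,0)$.
\end{itemize}

\subsection{Proof of Theorem 2}

Let $b=0$, so that we are in case (I). Replace the component $D\to E$ by $\eta\ell$, where $\ell:D\to\Delta$ is a nonconstant holomorphic function and $\eta>0$ is small. Cauchy's estimates for the functions $\ell\circ g$, $g\in\mathrm{Aut}(D)$, show that the image is $O(\eta)$-modelled on $D$. It is closed in $\Omega$. It is not totally geodesic, since its projection to $E$ is relatively compact and not a point.

Let $b\ge1$. We use two known constructions. Each provides cocompact torsion-free groups $\Lambda_i\subset\mathrm{Aut}(\Delta)$ and holomorphic maps $F_i:\Delta\to E$ which are equivariant for representations $\Lambda_i\to\mathrm{Aut}(E)$ and are not totally geodesic.
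\begin{itemize}
\item[(I)] For $E=\Delta$ one can have $\sup|dF_i|\to0$ in the Poincar\'e metrics \cite[Theorem 2]{EM2}.
\item[(II)] For $E=B^2$ one can take proper embeddings $F_i$ whose second fundamental forms tend uniformly to $0$ \cite[Theorem A and \S3]{Br}.
\end{itemize}
Compose $F_i$ on both sides with arbitrary automorphisms so that $0\mapsto0$. In case (I) the resulting maps converge to $0$. In case (II) the induced metrics are complete, and by the Gauss equation their curvature tends uniformly to that of a linear disk. By the Ahlfors--Schwarz lemma, applied in both directions, they tend to the Poincar\'e metric. So every limit is an isometry fixing $0$, hence linear.

Now replace the component $D\to E$ of \eqref{red} by $F_i(z_1)$. This gives a proper embedding of $D$ whose image is not totally geodesic. By the previous paragraph, the image is $\epsilon$-modelled on $D$ for large $i$. Choose a cocompact lattice $\Lambda'\subset\mathrm{Aut}_o(\Delta^{b-1}\times D')$ \cite{Bo}. The embedding is equivariant for a representation of $\Lambda_i\times\Lambda'$ in $\mathrm{Aut}_o(E\times\Delta^{r-1}\times D')$, which has discrete image because the embedding is proper. This automorphism group is finitely covered by a closed subgroup of $G$. The preimage there of our discrete group is finitely generated and linear, so it has a torsion-free subgroup $\Gamma$ of finite index. The quotient by $\Gamma$ is the required compact submanifold. \qed

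\section{Gap rigidity for complete submanifolds}

\subsection{Preliminaries and notation}

From now on $D$ is arbitrary. Constants $c,C,C_k$ depend only on $(\Omega,D)$ or $(\Omega,\mathcal Z)$, and on $k$ where indicated.

\subsubsection{Normal summands}

Write $\fr g=\fr k\oplus\fr p$ and $\fr p^\C=\fr p^+\oplus\fr p^-$, and realize $\Omega$ in $\fr p^+=T_o\Omega$ by the Harish-Chandra embedding. Let $Z$ be the central element of $\fr k^\C$ acting by $\pm1$ on $\fr p^\pm$. The Killing form and the Cartan involution define the metric of $\Omega$ and a Hermitian product on $\fr g^\C$, for which $(\ad X)^*=\ad\bar X$ if $X\in\fr p^\C$.

Put $A=T_oD$ and $\fr p^+=A\oplus N$, an orthogonal sum. Let $\fr g'=\fr k'\oplus\fr p'=\bigoplus\fr g_i\subset\fr g$ be the semisimple algebra of $D=\prod D_i$, and let $Z'$ be its analogue of $Z$. Condition $(H_2)$ reads $Z=Z'$. Let $H\subset K$ be the stabilizer of $A$. Then $\fr l=\fr h\oplus\fr p'$ is a reductive subalgebra containing $\fr g'$. Let $\fr q=\fr l^\perp$ and $\fr m=\fr q\cap\fr k$, so that
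$$\fr q^\C=N\oplus\fr m^\C\oplus\bar N,$$
graded by the eigenvalues $1,0,-1$ of $Z$.

Since $Z-Z'$ centralizes $\fr g'$, the space $\fr q^\C$ is an orthogonal sum of graded irreducible $\fr g'$-modules $M=M^1\oplus M^0\oplus M^{-1}$. Those with $M^1\ne0$ are the \emph{normal summands}. We call a normal summand
\begin{itemize}
\item \emph{trivial} if $\fr g'$ acts trivially on it;
\item \emph{fundamental} if it is the module $\Lambda^j\C^{k+1}$, $1\le j\le k$, of a factor $D_i\cong B^k$, $k\ge1$, the other factors acting trivially;
\item \emph{standard} if it is fundamental and $\dim M^1=1$.
\end{itemize}
For example, the normal summand of $D\subset D\times\Delta$ is trivial, and that of $B^k\subset B^{k+1}$ is standard.

The nonzero pieces of any summand $M$ have consecutive degrees. The top piece is the subspace killed by $A$, and the bottom piece is the subspace killed by $\bar A$. No summand is concentrated in degree $0$, as it would lie in $\fr h^\C$. Hence
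$$\fr m^\C=\fr m_3\oplus\fr m_+\oplus\fr m_-,$$
where the terms collect the pieces $M^0$ of the summands with degrees $\{1,0,-1\}$, $\{1,0\}$ and $\{0,-1\}$ respectively. Define
$$\partial:\fr m^\C\to\Hom(A,N),\qquad(\partial x)(X)=[X,x].$$
Then $\ker\partial=\fr m_-$ and $\fr m_+=\overline{\fr m_-}$. So the three subspaces are $H$-invariant, and $\fr m_3$ is stable under conjugation.

\subsubsection{A computation of weights}

Choose a Cartan subalgebra of $\fr k'$, and positive roots of $\fr g'$ such that the positive noncompact root vectors span $A$. Let $\beta_i$ be the noncompact simple root of $\fr g_i$ and $\gamma_i$ its highest root. Then $\beta_i(\gamma_i^\vee)$ equals $2$ if $D_i=\Delta$, equals $1$ if $D_i=B^k$ with $k\ge2$, and equals $0$ if $D_i$ has rank $\ge2$.

Let $M$ be an irreducible $\fr g'$-module of highest weight $\lambda$, and put $n_i=\lambda(\beta_i^\vee)$. By Kostant's theorem \cite[Theorem 5.14]{Ko}, the cohomology $H^1(A,M)$ of the abelian Lie algebra $A$ is the sum over $i$ of the irreducible $\fr k'$-modules of highest weight $\lambda-(n_i+1)\beta_i$. If $M$ is a normal summand, the eigenvalue of $Z'$ shows that the $i$-th component is represented in $\Hom(A,M^{1-n_i})$.

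\begin{lem}\label{wt}
Let $M$ be a normal summand.
\begin{itemize}
\item[(i)] If $M^{-1}=0$ and $M$ is not standard, then any $a\in\Hom(A,M^0)$ with $[X,aY]=[Y,aX]$ for all $X,Y\in A$ is zero.
\item[(ii)] Let $\mu$ be a highest weight of $\Hom(A,M^1)/\partial M^0$. If $M$ is neither trivial nor fundamental, then $\mu(\gamma_j^\vee)>0$ for some $j$. If $M$ is fundamental, or if $M$ is trivial and $D$ has no factor of rank one, then $\mu(\gamma_j^\vee)=0$ and $\mu(\beta_j^\vee)\ne0$ for some $j$, or else $\mu(\gamma_j^\vee)>0$ for some $j$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Such an $a$ is a cocycle, and there are no coboundaries in its degree because $M^{-1}=0$. If $a\neq0$, then $n_i=1$ for some $i$. Thus $\lambda(\delta^\vee)\ge1$ for every positive noncompact root $\delta$ of $\fr g_i$. Reflecting $\lambda$ in mutually orthogonal positive noncompact roots $\delta_l$ of $\fr g'$ gives a weight of degree $1-\sum\lambda(\delta_l^\vee)$. Hence $\sum\lambda(\delta_l^\vee)\le1$. It follows that $D_i$ has rank one, that $\lambda(\gamma_i^\vee)=1$, and that $\lambda(\gamma_j^\vee)=0$ for $j\ne i$. So $\lambda$ is the fundamental weight of $\beta_i$, and $M$ is standard.

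(ii) The quotient is the part of $H^1(A,M)$ represented in $\Hom(A,M^1)$. So $\mu=\lambda-\beta_i$ for some $i$ with $n_i=0$, and $\mu(\beta_i^\vee)=-2$. If some $\fr g_j$ with $j\ne i$ acts nontrivially on $M$, then $\mu(\gamma_j^\vee)=\lambda(\gamma_j^\vee)>0$. Otherwise consider
$$\mu(\gamma_i^\vee)=\lambda(\gamma_i^\vee)-\beta_i(\gamma_i^\vee).$$
If $\lambda\ne0$, then $D_i\ne\Delta$ because $n_i=0$. So $\lambda(\gamma_i^\vee)\ge1\ge\beta_i(\gamma_i^\vee)$, with equality throughout only if $M$ is fundamental. If $\lambda=0$ and $D_i$ has rank $\ge2$, both terms vanish.
\end{proof}

\subsubsection{Local geometry of complete submanifolds}

We use two standard facts about a complete complex manifold $S$ immersed in $\Omega$.

(L1) \emph{If $\sigma(x_0)\ne0$ and $R>0$, there is $x\in S$ with $\Lambda:=|\sigma(x)|\ge|\sigma(x_0)|$ and $|\sigma|\le2\Lambda$ on the intrinsic ball $B(x,R/\Lambda)$.} Otherwise repeated doubling would produce a Cauchy sequence along which $|\sigma|\to\infty$.

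(L2) \emph{Suppose that $x$ maps to $o$, that $\Lambda\ge1$, and that $|\sigma|\le2\Lambda$ on $B(x,1/\Lambda)$. Then a neighbourhood of $x$ is the graph of a holomorphic map $F$ with $|dF|\le1$, over the ball of radius $c/\Lambda$ in $T_xS$ or in any plane close to $T_xS$.} On half that ball Cauchy's estimates give $|d^{k+1}F|\le C_k\Lambda^k$. In particular, pointed complete immersions with locally uniformly bounded $\sigma$ subconverge smoothly to a complete immersion, once the base points are moved to $o$.

\subsection{Statement of the rigidity theorems}

\begin{theo}
Let $\Omega$ be irreducible, and let $\mathcal Z\subset\Gr(p,T_o\Omega)$ be a $K$-invariant hypersurface. Suppose that $S$ is complete and that its tangent planes keep a positive distance from $\mathcal Z$. Then $S$ is totally geodesic and is uniformized by an $(H_3)$-subdomain.
\end{theo}

For compact $S$ this is \cite[Theorem 3]{EM2}. For noncompact $S$ it is not enough to avoid $\mathcal Z$. Indeed, let $\Omega$ be of tube type and rank $r\ge2$, and let $\mathcal Z$ consist of the tangent lines of rank $<r$. The closed curve $z\mapsto(z,\dots,z,z/2)$ in a maximal polydisk avoids $\mathcal Z$ and is not totally geodesic.

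\begin{theo}
Let $(\Omega,D)$ be any pair. There is $\epsilon>0$ such that a complete $S$ which is $\epsilon$-tangent to $D$ is totally geodesic, and uniformized by a translate of $D$, in each of the following cases.
\begin{itemize}
\item[(a)] No normal summand is trivial or fundamental.
\item[(b)] $S$ has finite volume, no normal summand is standard, and, if $D$ has a factor of rank one, no normal summand is trivial.
\end{itemize}
\end{theo}

Neither theorem assumes that $\sigma$ is bounded.

\subsection{Proof of Theorem 3}

Passing to the universal cover, we take $\Gamma$ trivial. Put $n=\dim\Omega$ and $\mathcal O=\Gr(p,\fr p^+)-\mathcal Z$, an affine $K^\C$-variety. Let $\mathcal G\subset\mathcal O$ be the closure of the union of the $K$-orbits determined by the tangent planes of $S$. It is compact and connected.

\subsubsection{The curvature identity}

Let $\mathcal Z$ be defined by a form $s$ of degree $\nu$ in the Pl\"ucker coordinates. It transforms by a character of $K$. For $B\in\mathcal O$ and $0\ne w\in\Lambda^pB$ put
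$$\phi(B)=\log|w|^2-\tfrac1\nu\log|s(w)|^2 .$$
This is a $K$-invariant exhaustion of $\mathcal O$, and it induces a bounded function $\phi$ on $S$. For a unitary basis $(e_l)$ of $B$ put
$$\Sigma(B)=\sum_l[e_l,\bar e_l],\qquad\Sigma_0(B)=\Sigma(B)-\frac p{2n}Z .$$
Since $\langle\Sigma,Z\rangle=p$ and $|Z|^2=2n$, we have $|\Sigma_0|^2=|\Sigma|^2-p^2/2n$. Up to a constant factor, $\Sigma_0$ is the moment map of the isotropy action, and it is the gradient of $\phi$ along $\sqrt{-1}\,\fr k$. A totally geodesic subdomain is $(H_3)$ exactly when $\Sigma_0$ vanishes on its tangent plane \cite[(2.1), (2.3)]{EM2}.

Let $\Box=\sum\nabla_l\nabla_{\bar l}$ on $S$, and let $w$ be a local holomorphic frame of $\Lambda^pT_S$. The Gauss equation gives $\Box\log|w|^2=|\sigma|^2+|\Sigma|^2$. Moreover $s(w)^n$ is a nowhere vanishing holomorphic section of $(\det T_\Omega)^{\nu p}$, and $\Omega$ has Einstein constant $-1/2$. So $\Box\log|s(w)|^2=\nu p^2/2n$, and
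\begin{equation}\label{box}
\Box\phi=|\sigma|^2+|\Sigma_0|^2 .
\end{equation}
This is the pointwise form of the identity integrated in \cite{EM2}.

\subsubsection{The second fundamental form is bounded}

Suppose it is not. By (L1) there are points $x_j$ with $\Lambda_j=|\sigma(x_j)|\to\infty$ and $|\sigma|\le2\Lambda_j$ on $B(x_j,j/\Lambda_j)$. Move $x_j$ to $o$ and dilate by $\Lambda_j$. By (L2) a subsequence converges to a complete complex manifold immersed in the flat space $\fr p^+$. On this limit $|\sigma|\le2$, $\sigma\not\equiv0$, and the tangent planes lie in $\mathcal G$. Equation \eqref{box} becomes $\Box\phi=|\sigma|^2$.

On the limit $\sigma$ is a holomorphic section of a bundle whose curvature is $O(|\sigma|^2)$. So $\Box\log|\sigma|^2\ge-C|\sigma|^2$ where $\sigma\ne0$. As in the argument of Ecker and Huisken \cite{EH}, we multiply by a function of the Gauss map and put $u=|\sigma|^2e^{(C+1)\phi}$. This function is smooth and bounded. It satisfies $\Box u\ge u|\sigma|^2\ge\kappa u^2$ for some $\kappa>0$, since $\phi$ is bounded. The Ricci curvature is bounded below, so the Omori--Yau maximum principle \cite{Ya} gives $u\equiv0$. This is a contradiction.

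\subsubsection{Conclusion of the proof}

Let $\mathcal R\subset\mathcal O$ be the set of tangent planes of $(H_3)$-subdomains through $o$. It is a finite union of $K$-orbits, since there are finitely many congruence classes of totally geodesic subdomains \cite{Sa,Ih}. Let $\pi:\mathcal O\to\mathcal O/\!/K^\C$ be the affine quotient.

Let $h$ be a $K^\C$-invariant regular function on $\mathcal O$. In Harish-Chandra coordinates the differentials of elements of $G$ lie in $K^\C$. So $h$ induces on $S$ the holomorphic function $x\mapsto h(T_xS)$. We claim:
\begin{equation}\label{max}
\phi+\mathrm{Re}\,h\ \text{ attains its maximum over $\mathcal G$ at a point of }\mathcal G\cap\mathcal R .
\end{equation}
Take a sequence in $S$ along which $\phi+\mathrm{Re}\,h$ tends to its supremum, and move its points to $o$. As $\sigma$ is bounded, we obtain a complete limit immersed in $\Omega$, with tangent planes in $\mathcal G$, on which the supremum is attained. By \eqref{box} and the strong maximum principle, $\sigma=0$ and $\Sigma_0=0$ on the limit. This proves \eqref{max}.

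Suppose $h$ vanishes on $\mathcal R$. Applying \eqref{max} to all complex multiples of $h$, we see that $h$ vanishes on $\mathcal G$. Hence $\pi(\mathcal G)$ lies in the finite set $\pi(\mathcal R)$. Being connected, $\mathcal G$ lies in a single fibre of $\pi$.

The exhaustion $\phi$ has a minimum on this fibre, necessarily at a zero of $\Sigma_0$. By Kempf--Ness theory the zeros of the moment map in a fibre of $\pi$ form one $K$-orbit \cite[Chapter 8]{GIT}. So every point of $\mathcal G\cap\mathcal R$ minimizes $\phi$ on $\mathcal G$. By \eqref{max} with $h=0$, the function $\phi$ is constant on $\mathcal G$. Then \eqref{box} gives $\sigma=0$ and $\Sigma_0=0$ on $S$. \qed

\subsection{Proof of Theorem 4}

In both cases there is no standard summand. Local arguments take place on the universal cover of $S$.

\subsubsection{Adapted frames}

Identify planes near $A$ with elements of $\Hom(A,N)$ by taking graphs. The tangent space to the orbit $K\cdot A$ is $\partial\fr m=\partial(\fr m\cap\fr m_3)\oplus\partial\fr m_+$. It has the $H$-invariant real complement
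$$\mathcal C=\{\tau+\partial\xi:\ \tau\perp\partial\fr m^\C,\ \ \xi\in\fr m_3,\ \ \bar\xi=-\xi\}.$$
Let $S$ be complete and $\epsilon$-tangent to $D$, with $\epsilon$ small. At a point $x$ consider the elements $g\in G$ which take $o$ to the image of $x$, and for which $g^{-1}T_xS$ is the graph of a small $t\in\mathcal C$. By the slice theorem they form one coset of $H$, and $|t|\le C\epsilon$. We obtain a principal $H$-bundle $P\to S$, to which the Maurer--Cartan form descends. Split it as
$$g^{-1}dg=\vartheta+\alpha,\qquad\vartheta\in\fr l,\quad\alpha\in\fr q .$$

The form $\vartheta$ is a parallelism of $P$. For $U\in\fr l^\C$ let $\hat U$ be the vector field with $\vartheta(\hat U)=U$. We write $U\cdot f$ for $\hat Uf$ and $\alpha U$ for $\alpha(\hat U)$. For real $U$ the flow $\Phi^U_s$ of $\hat U$ is complete, because $S$ is complete and $H$ is compact. We have $\alpha U=0$ for $U\in\fr h$. For $X\in A$,
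$$\alpha X=tX+aX,\qquad\alpha\bar X=\overline{tX}+\overline{aX},$$
where $t:P\to\mathcal C$ and $a:P\to\Hom(A,\fr m^\C)$ are $H$-equivariant. Let $\nabla t$ denote the derivatives of $t$ along $\fr p'$. The $\fr k$-part of $g^{-1}dg$ is the Levi-Civita connection of $\Omega$, so $|\sigma|\le C(|\nabla t|+|a|)$. It therefore suffices to prove that $\alpha=0$.

The Maurer--Cartan equation has two components. The first is
\begin{equation}\label{br}
\vartheta([\hat U,\hat V])=[U,V]+[\alpha U,\alpha V]_{\fr l}.
\end{equation}
The second, for $U,V\in\fr p'^\C$, is
$$U\cdot\alpha V-V\cdot\alpha U+[U,\alpha V]-[V,\alpha U]=\alpha\big([\alpha U,\alpha V]_{\fr l}\big)-[\alpha U,\alpha V]_{\fr q}.$$
The $\fr p$-part of $[\alpha U,\alpha V]$ is $O(|t||a|)$. Taking components in $N$ and in $\fr m^\C$, we get for unit vectors $X,Y\in A$:
\begin{align}
\bar Y\cdot tX-[X,\overline{aY}]&=O(|t||a|),\label{e1}\\
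X\cdot tY-Y\cdot tX+[X,aY]-[Y,aX]&=O(|t||a|),\label{e2}\\
X\cdot\overline{aY}-\bar Y\cdot aX+[X,\overline{tY}]-[\bar Y,tX]&=O(|\alpha|^2).\label{e3}
\end{align}

\subsubsection{Two estimates}

\begin{lem}\label{small}
For small $\epsilon$ we have $|\sigma|+|\alpha|\le C\sqrt\epsilon$.
\end{lem}

\begin{proof}
Suppose that $a\in\Hom(A,\fr m^\C)$ satisfies $[X,\overline{aY}]=0$ and $[X,aY]=[Y,aX]$ for all $X,Y$. The first condition says that $a$ takes values in $\fr m_+$, and then $a=0$ by Lemma \ref{wt}(i). Hence \eqref{e1} and \eqref{e2} give $|a|\le C|\nabla t|+C\epsilon|a|$. So $|\sigma|+|a|\le C|\nabla t|$.

Let $\Lambda\ge1$, and suppose that $|\sigma|\le2\Lambda$ on $B(x,1/\Lambda)$. In the chart (L2), $g$ and $t$ are smooth functions of the $1$-jet of $F$ and of a coordinate in $H$. So along the flow of a unit vector of $\fr p'$ starting over $x$, the second derivative of $t$ is $O(\Lambda^2)$ for a time $c/\Lambda$. Since $|t|\le C\epsilon$, Taylor's formula over the time $c\sqrt\epsilon/\Lambda$ gives
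$$|\sigma|+|a|\le C|\nabla t|\le C\sqrt\epsilon\,\Lambda\quad\text{at }x .$$
If $|\sigma|\ge1$ somewhere, (L1) provides such a point with $\Lambda=|\sigma(x)|$, which is absurd for small $\epsilon$. So we may take $\Lambda=1$ everywhere.
\end{proof}

Give $P$ the volume form defined by $\vartheta$. Let $\|\cdot\|$ be the supremum norm in case (a) and the $L^2$-norm in case (b). In both cases $\|\alpha\|<\infty$. Since $\fr l$ is unimodular, \eqref{br} and Lemma \ref{small} show that $\hat U$ has divergence $O(\epsilon|U|)$. In particular $\|f\circ\Phi_s^U\|\le C\|f\|$ for $|s|,|U|\le1$.

\begin{lem}\label{der}
For unit vectors $U_1,\dots,U_k\in\fr l$ we have $\|U_1\cdots U_k\cdot\alpha\|\le C_k\|\alpha\|$.
\end{lem}

\begin{proof}
Fix $y\in P$ and translate so that $g(y)=1$. By (L2), $S$ is locally the graph of a holomorphic map $F$ from a ball of fixed radius in $A$ to $N$, with $F(0)=0$, $dF(0)\in\mathcal C$, and uniformly bounded derivatives. The value $(U_1\cdots U_k\cdot\alpha)(y)$ is a smooth function of the $(k+2)$-jet of $F$ at $0$, and it vanishes for $F=0$. By Cauchy's estimates it is bounded by $C_k\int_{|z|<\rho}|F|$, where $\rho>0$ is a small radius depending only on $(\Omega,D)$.

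For small $U\in\fr p'$ put $g_s=g(\Phi_s^Uy)$ and write $g_1o=(z(U),F(z(U)))$. We have $g_s^{-1}\dot g_s=U+\alpha U$, while $\exp(U)o\in D\subset A$. Comparing $g_s$ with $\exp(sU)$ gives
$$|F(z(U))|\le C\int_0^1|\alpha|(\Phi_s^Uy)\,ds .$$
The differential of $U\mapsto z(U)$ at $0$ is the canonical isomorphism $\fr p'\to A$, and its second derivatives are uniformly bounded. So it maps a fixed ball $\{|U|<c\}$ diffeomorphically, with bounded Jacobian, onto a set containing $\{|z|<\rho\}$ if $\rho$ is small. Thus
$$|U_1\cdots U_k\cdot\alpha|(y)\le C_k\int_{|U|<c}\int_0^1|\alpha|(\Phi_s^Uy)\,ds\,dU .$$
Minkowski's inequality finishes the proof.
\end{proof}

\subsubsection{Linearization}

Suppose that the theorem is false. Then there are bundles $P_j$ as above, with $\epsilon_j\to0$ and $\alpha_j\ne0$. Consider sequences $f=(f_j)$ of smooth functions $f_j:P_j\to\C$ such that $\sup_j\|U_1\cdots U_k\cdot f_j\|<\infty$ for all $k\ge0$ and all $U_l\in\fr l$. Fix a nonprincipal ultrafilter $\omega$, and let $\mathcal H$ be the space of these sequences modulo those with $\lim_\omega\|f_j\|=0$.

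Taylor's formula along the flow of a unit vector $U$ gives
$$\|U\cdot f_j\|\le C\big(s^{-1}\|f_j\|+s\|U^2\cdot f_j\|\big),\qquad0<s\le1 .$$
So $U$ acts on $\mathcal H$. By \eqref{br} and Lemma \ref{small}, this makes $\mathcal H$ a module over the Lie algebra $\fr l^\C$, with a compatible complex conjugation. In case (b) it is a pre-Hilbert space on which $\fr l$ acts by skew-symmetric operators, since the flows are complete and their divergences tend to $0$.

\begin{lem}\label{mp}
If $f\in\mathcal H$ satisfies $\sum_l(X_l\bar X_l+\bar X_lX_l)\cdot f=\kappa f$ with $X_l\in A$ and $\kappa>0$, then $f=0$.
\end{lem}

\begin{proof}
The operator is a sum of squares $\sum U_l^2$ with $U_l\in\fr p'$. In case (b) the lemma follows from $\kappa\|f\|^2=-\sum\|U_l\cdot f\|^2$. In case (a) we may take $f_j$ real. At a point where $f_j>\sup f_j-\delta^3$, the second difference of $f_j$ with step $\delta$ along each flow is at most $2\delta^3$. Third derivatives are bounded, so $U_l^2\cdot f_j\le O(\delta)$ there. Letting $\delta\to0$ gives $\kappa\sup f_j\le\|\kappa f_j-\sum U_l^2\cdot f_j\|$. The same holds for $-f_j$, so $f=0$.
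\end{proof}

By Lemma \ref{der}, the sequences $t_j/\|\alpha_j\|$ and $a_j/\|\alpha_j\|$ define elements
$$t=\tau+\partial\xi\in\mathcal H\otimes\Hom(A,N),\qquad a\in\mathcal H\otimes\Hom(A,\fr m^\C),$$
not both zero. Here $\tau$ and $\xi$ are as in the definition of $\mathcal C$. By Lemma \ref{small}, $t$ and $a$ satisfy \eqref{e1}--\eqref{e3} with right-hand sides $0$. We show that they vanish.

\subsubsection{Conclusion of the proof}

Equation \eqref{e1} reads $\bar Y\cdot t=\partial(\overline{aY})$. Hence $\bar Y\cdot\tau=0$ and $\overline{aY}-\bar Y\cdot\xi\in\mathcal H\otimes\fr m_-$. Conjugating, and using $\bar\xi=-\xi$, we get
\begin{equation}\label{ap}
aY=-Y\cdot\xi+a_+Y,\qquad a_+\in\mathcal H\otimes\Hom(A,\fr m_+).
\end{equation}

\paragraph{Vanishing of $\tau$.} Let $W$ be an irreducible $\fr k'$-component of $(\partial\fr m^\C)^\perp\cong\bigoplus_M\Hom(A,M^1)/\partial M^0$, with highest weight $\mu$. By equivariance, the $W$-component of $\tau$ defines a $\fr k'$-homomorphism $W^*\to\mathcal H$. It suffices to show that the image $f$ of a lowest weight vector is zero. This $f$ has weight $-\mu$. It is killed by the negative compact root vectors and by $\bar A$, hence by all negative root vectors of $\fr g'$.

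Take $j$ as in Lemma \ref{wt}(ii), and a root vector $X\in A$ of $\gamma_j$ with $[X,\bar X]=\gamma_j^\vee$. Then
$$(X\bar X+\bar XX)\cdot f=\bar XX\cdot f=\mu(\gamma_j^\vee)f .$$
If $\mu(\gamma_j^\vee)>0$, then $f=0$ by Lemma \ref{mp}. This settles case (a). In case (b) we may instead have $\mu(\gamma_j^\vee)=0$ and $\mu(\beta_j^\vee)\ne0$. Then $\|X\cdot f\|^2=-\langle\bar XX\cdot f,f\rangle=0$. The highest root vector and the negative root vectors generate $\fr g_j^\C$, so $\fr g_j^\C$ kills $f$. As $\mu(\beta_j^\vee)\ne0$, again $f=0$.

\paragraph{Vanishing of $\xi$.} Now $tX=[X,\xi]$ and $\overline{tX}=-[\bar X,\xi]$. Take the $\fr m_3$-component of \eqref{e3} with $Y=X$, insert \eqref{ap}, and sum over a unitary basis $(X_l)$ of $A$. This gives
$$\sum_l(X_l\bar X_l+\bar X_lX_l)\cdot\xi=L\xi,\qquad L=\sum_l(\ad X_l\ad\bar X_l+\ad\bar X_l\ad X_l).$$
The endomorphism $L$ of $\fr m_3$ is Hermitian and positive definite, since $\ad\bar X_l=(\ad X_l)^*$ and $\partial$ is injective on $\fr m_3$. Applying Lemma \ref{mp} in an eigenbasis of $L$ gives $\xi=0$.

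\paragraph{Vanishing of $a$.} We now have $t=0$ and $a=a_+$. By \eqref{e2}, $[X,a_+Y]=[Y,a_+X]$, so $a_+=0$ by Lemma \ref{wt}(i). This contradiction proves Theorem 4. \qed

\subsection{End of the proof of Theorem 1, and examples}

Let $D=\Delta^b\times D'$ as in Section 1. The Lie algebra of $D'$ acts trivially on a trivial or fundamental summand $M$, so $M^1\subset T_o\Omega'$. The grading element of $\Delta^b$ acts on $M^1$ by $0$ or $1/2$. If $(*)$ holds, it acts on $T_o\Omega'$ by $1$. So there is no such summand, and Theorem 4(a) applies. If $b=0$, Theorem 4(b) applies. Together with Theorem 2 this proves Theorem 1. \qed

\begin{coro}
Complete gap rigidity holds for every $(H_2)$-embedding.
\end{coro}

\begin{proof}
The element $Z'$ acts on $M^1$ by $0$ if $M$ is trivial, and by $j/(k+1)$ for some $1\le j\le k$ if $M$ is fundamental. But $Z'=Z$ acts by $1$.
\end{proof}

\paragraph{(1) Embeddings which are $(H_2)$ but not $(H_3)$.} The corollary applies to $(D^{III}_n,D^{III}_r\times D^{III}_{n-r})$ with $n\ne2r$, to $(D^V,B^5\times\Delta)$, and to $(D^{VI},D^{IV}_{10}\times\Delta)$. These pairs appear in the tables of \cite{EM2}, but are not covered by the theorem there, even for compact $S$.

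\paragraph{(2) Polydisks.} For $D=\Delta^b$ we have $\Omega'=\Omega$. So gap rigidity, complete gap rigidity and condition $(H_2)$ are equivalent. In particular a maximal polydisk is gap rigid exactly when $\Omega$ is of tube type.

\paragraph{(3) Subdomains of higher rank.} An irreducible $D$ of rank $\ge2$ is completely gap rigid exactly when it does not extend to a totally geodesic $D\times\Delta\subset\Omega$. This holds for $D^I_{r,s}\subset D^I_{r,s'}$ with $r\ge2$ and $2\le s<s'$, which is not $(H_2)$. The pair $(D^{III}_3,D^{III}_2)$ is gap rigid but not completely gap rigid.

\paragraph{(4) Balls.} Let $k\ge2$. For $B^k\subset D^{III}_{k+1}$ the normal summands are $S^2\C^{k+1}$ and its dual, so complete gap rigidity holds. For $B^k$ embedded as a row of $D^I_{2,k}$, the only normal summand is fundamental with $\dim M^1=k$. So gap rigidity holds by Theorem 4(b).

\section{Overview and remaining questions}

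\subsection{The Zariski topology}

The neighbourhood of $K\cdot T_oD$ in Theorem 4 cannot in general be taken Zariski open, even for compact $S$. Consider $(D^I_{2,3},D^I_{2,2})$, which is completely gap rigid. Here $T_o\Omega=\C^2\otimes\C^3$. Let $\mathcal O$ be an invariant Zariski-open set containing $A=\C^2\otimes\C^2$.

If a $4$-plane $B$ is transverse to some $\C^2\otimes v$, then $A\in\overline{K^\C B}$, so $B\in\mathcal O$. Otherwise the maps $\C^2\to T_o\Omega/B$, $u\mapsto u\otimes v$, form a linear space of singular $2\times2$ matrices whose images span the target. They then have a common kernel, so $B\supset u\otimes\C^3$ for some $u\ne0$. Hence the complement of $\mathcal O$ has dimension at most $3$.

Over a compact quotient of $\Omega$ the excluded planes thus form a variety of dimension at most $9$. Vanishing at a point, to first order along a given $4$-plane, imposes $10$ conditions on a pair of sections of a very ample bundle. So a general intersection of two very ample divisors has all its tangent planes in $\mathcal O$. It is not totally geodesic, because its normal bundle is ample.

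\subsection{Balls of dimension at least two}

Theorem 1 falls short of a classification of all pairs. We do not decide gap rigidity in general when $D$ has a factor $B^k$, $k\ge2$, and a trivial or standard normal summand. The basic cases are $(B^n,B^k)$ and $(B^k\times B^k,B^k\times\{0\})$, the subjects of Questions 1 and 2 of \cite{EM2}.

For such factors the condition of Theorem 4(b) is no longer necessary. The diagonal $B^k\subset B^k\times B^{k+1}$ has a standard summand. But a compact $S$ modelled on it is a ball quotient by the first projection, and the second projection is then totally geodesic by the theorem of Cao and Mok \cite{CM}. A full answer must therefore involve the quadratic terms that we discarded in \eqref{e1}--\eqref{e3}.

For complete gap rigidity a trivial summand is always an obstruction. It yields $D\times\Delta\subset\Omega$, and the first construction in (1.2) applies. What remains is the following.

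\begin{ques}
Suppose that no normal summand is trivial, and that some factor $B^k$ of $D$ with $k\ge2$ has a fundamental normal summand. When does complete gap rigidity hold for $(\Omega,D)$?
\end{ques}

\end{document}
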